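\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\qed}{\hfill$\Box$}

\begin{document}

\begin{center}
{\bf\large Shape Theory: Classification of the Relational Theories\\ with Hausdorff Paracompact Reduced Spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Anderson's Selection Principle for Comparative Background Independence asks that reduced configuration spaces be Hausdorff paracompact.
For $N$-particle models, it has so far been applied through sufficient conditions and individual counterexamples.
We determine what it selects.
Let any group of diffeomorphisms act on any connected manifold of dimension $d\geq 2$.
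If the collision-free reduced spaces are Hausdorff for infinitely many $N$, then either the group is a Lie group acting properly on triples,
or there is a continuum of points which no configuration can tell apart.
Outside of the second case, exactly three types of theory pass for all $N$.
I) Closed groups of Riemannian isometries.
II) Similarity groups of nilpotent Lie groups.
III) Rank-one simple groups on their boundary spheres.
Type III is lost if only the maximal collision is excised, and Type II as well if none is.
Transitive theories in the second case have the reduced spaces of a Type I theory on a smaller manifold.
For closed Lie groups, testing $N\leq 3d+1$ decides all $N$.
The expected failure of Minkowskian theories follows, whereas the conformal theory passes or fails according to how collisions are treated.
\end{abstract}

Physics keywords: Background Independence, Relational Mechanics, configuration spaces.

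Maths keywords: Shape Theory, Hausdorff quotients, proper actions, convergence groups.

\section{Introduction}

Background Independence requires Physics to do without fixed absolute structure.
For $N$ particles on a carrier space $M$, its first aspect is Configurational Relationalism: one divides the configurations by a group $G$ of transformations of $M$.
Kendall's shape spaces \cite{Kendall} and the configuration spaces of Barbour--Bertotti mechanics \cite{BB} arise in this way.

Anderson \cite{III} proposed to compare such theories by a {\it Selection Principle}: the quotients are to be Hausdorff paracompact (HP).
Partitions of unity and a Shrinking Lemma are then available, which supports treating the Problem of Time locally.
The closest earlier results are as follows.

1) Quotients by compact groups, and more generally by proper Lie group actions, are HP \cite{II,Palais}.
This protects the isometric theories, and Kendall's similarity theory once its maximal collision is removed.

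2) Affine \cite{GT} and projective \cite{HKK} shape spaces are not Hausdorff.

3) The M\"obius group acts properly on distinct triples. This is the defining property of convergence groups \cite{GM,Bowditch}.
Carette and Dreesen \cite{CD} classified the noncompact transitive convergence groups on compact spaces.
Properness and local compactness are hypotheses in that work.

These results do not say which further theories could pass.
In particular, Sec 7.3 of \cite{III} expects the conformal and Minkowskian theories to fail, but does not prove it.
The obstacle is that a Hausdorff quotient need not come from a proper action.
For instance, $\Diff(M)$ reduces all collision-free $N$-particle configurations to a single point.

The current article shows that indiscernible points, as in this example, are the only obstacle once many particle numbers are considered.
It then lists the theories which pass.
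We do not assume $G$ to be Lie, closed or transitive, nor $M$ to be compact.

Sec 2 states the results.
Sec 3 shows that sequences in $G$ converge or collapse, unless there is a continuum whose $N$-tuples all have the same shape.
Sec 4 shows that such a continuum contains a continuum of indiscernible points, and Sec 5 recovers the Lie structure.
Sec 6 derives the three types.
Sec 7 treats collisions, finite tests, indiscernible points and the theories considered in \cite{III}.

\section{Relational spaces and the Selection Principle}

\subsection{Three ways of treating collisions}

Throughout, $M$ is a connected second-countable smooth manifold without boundary, of dimension $d\geq 2$, and $G$ is a subgroup of $\Diff(M)$.
We write $\Gb$ for its closure in $\Homeo(M)$ with the compact-open topology, and $G_F$ for the pointwise stabilizer of a finite set $F$.
Lie groups are second-countable, and act smoothly and faithfully.

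Let $\Conf_N(X)$ be the space of ordered $N$-tuples of distinct points of $X$.
A {\it maximal collision} is a tuple $(x,\dots,x)$.
The three reduced spaces are
\begin{equation}
\RR_N:=\frac{M^N}{G}\ ,\qquad
\KK_N:=\frac{M^N\setminus\{\mbox{maximal collisions}\}}{G}\ ,\qquad
\FF_N:=\frac{\Conf_N(M)}{G}\ ,
\end{equation}
with the convention $\KK_1:=M/G$.
Each is an open subset of the previous one, so $\FF_N$ gives the weakest form of the Selection Principle.

The quotient maps are open, so these spaces are second-countable and locally compact.
If Hausdorff, they are therefore metrizable and paracompact.
They are Hausdorff precisely when the orbit relation, written $\sim$, is closed.
So HP amounts to closedness of $\sim$.

{\bf Definition 1} $N$ is {\it good} if $\FF_N$ is Hausdorff.

For good $N$ the orbits in $\Conf_N(M)$ are closed, so $G$ and $\Gb$ have the same orbits there.
If $|F|+1$ is good, the orbits of $G_F$ are accordingly closed in $M\setminus F$ and equal those of $\Gb_F$.

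\subsection{Leibnizian groups}

A {\it continuum} will mean a compact connected set with more than one point.
A continuum is uncountable, has topological dimension at least $1$, and contains a continuum missing any given finite set.

{\bf Definition 2} Points $x,y\in M$ are {\it indiscernible}, written $x\approx y$, if for every finite $F\subset M\setminus\{x,y\}$ some element of $G_F$ sends $x$ to $y$.
$G$ is {\it Leibnizian} if $M$ contains no continuum of mutually indiscernible points.

{\bf Remark 1} Every Lie group is Leibnizian.
For if the identity component of $G_F$ is nontrivial, it moves some point, and adding this point to $F$ lowers $\dim G_F$. Hence
\begin{equation}
G_F\mbox{ is countable for some $F$ with }|F|\leq\dim G\ .
\label{countable}
\end{equation}
No orbit of this $G_F$ can contain all but finitely many points of a continuum.

\subsection{The results}

{\bf Theorem 1 (Dichotomy)} Suppose that infinitely many $N$ are good. Then exactly one of the following holds.

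i) $G$ is a Lie group, closed in $\Homeo(M)$, which acts properly on $\Conf_3(M)$.

ii) $G$ is not Leibnizian.

Conversely, i) implies that every $N\geq 3$ is good.

{\bf Theorem 2 (Classification)} Let $G$ be Leibnizian.
Then $\FF_N$ is HP for all $N$ if and only if, up to equivariant diffeomorphism, $(M,G)$ is of one of the following types.

{\bf Type I} $G$ is a closed group of isometries of a Riemannian metric on $M$.

{\bf Type II} $M$ is a simply connected nilpotent Lie group $U$, and $G=U\rtimes H$.
Here $U$ acts by left translations, and $H$ is a closed subgroup of $\mathrm{Aut}(U)$.
It contains an automorphism $\delta$ such that $\delta^n(u)\to 1$ for all $u\in U$ and $H/\langle\delta\rangle$ is compact.

{\bf Type III} $M$ is the boundary sphere of a rank-one symmetric space $X$ of noncompact type, and $\mathrm{Isom}(X)^0\subseteq G\subseteq\mathrm{Isom}(X)$.

For the `only if' direction, it suffices that $1$ and infinitely many other $N$ be good.

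{\bf Theorem 3 (Collisions)} Let $G$ be arbitrary.

a) All $\RR_N$ are HP if and only if $G$ is of Type I. This part also holds for $d=1$.

b) All $\KK_N$ are HP if and only if $G$ is of Type I or II.

{\bf Theorem 4 (Finite tests)} Let $G$ be a Lie group.

a) If a single $N\geq\max(\dim G+1,\,4)$ is good, then i) of Theorem 1 holds.

b) If $G$ is closed in $\Homeo(M)$ and $N=1,\dots,3d+1$ are good, then $G$ is of Type I, II or III.

{\bf Theorem 5 (Indiscernible points)} Let $G$ be transitive and not Leibnizian.
Then all $N$ are good if and only if there is an equivariant surjective submersion $\pi:M\to B$ with the following properties.
The manifold $B$ is a point or carries a Type I action of the image of $G$.
Two configurations $x,y\in\Conf_N(M)$ satisfy $x\sim y$ exactly when $\pi(x)\sim\pi(y)$ in $B^N$.

\section{Sequences converge or collapse unless there is a homogeneous continuum}

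\subsection{Limit relations}

Let $M^+=M\cup\{\infty\}$ be the one-point compactification, with $\infty$ isolated if $M$ is compact.
Homeomorphisms of $M$ extend to $M^+$.

Every sequence $g_n\in\Gb$ has a subsequence whose graphs converge in the Hausdorff metric to a closed set $R\subset M^+\times M^+$.
We call such an $R$ a {\it limit relation}, and keep the notation $g_n$ for the subsequence.
Then $(x,y)\in R$ if and only if $g_nx_n\to y$ for some $x_n\to x$.
The transpose $R^{-1}$ is the limit relation of $g_n^{-1}$.
Relations of this kind are standard tools in studying proper actions; see e.g.\ \cite{KLP}.

If $N$ is good, closedness of $\sim$ gives
\begin{equation}
x,y\in\Conf_N(M)\ \mbox{ and }\ (x_i,y_i)\in R\mbox{ for all }i\quad\Longrightarrow\quad x\sim y\ .
\label{match}
\end{equation}

{\bf Lemma 1} For $x\in M$, the nonempty compact set $R(x):=\{y:(x,y)\in R\}$ is connected.

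{\it Proof.} Otherwise there is an open set $O\subset M^+$ which contains some but not all of $R(x)$, and whose frontier misses $R(x)$.
Choose $x_n,x_n'\to x$ such that $g_nx_n$ converges to a point of $O$ and $g_nx_n'$ to a point outside $\overline O$.
Join $x_n$ to $x_n'$ by paths shrinking to $x$.
The image paths cross the frontier of $O$, and the crossing points accumulate at a point of $R(x)$. This is a contradiction. \qed

Call $x\in M$ {\it exploding} for $R$ if $R(x)$ is not a single point.
In this case $R(x)\cap M$ contains a continuum.
On the set of non-exploding points, $R$ is the graph of a continuous map into $M^+$, to which $g_n$ converges uniformly on compact subsets.

{\bf Definition 3} The sequence $g_n$ {\it collapses} if there are $a,b\in M^+$ such that, locally uniformly,
\begin{equation}
g_n\to b\ \mbox{ on }M\setminus\{a\}\ ,\qquad g_n^{-1}\to a\ \mbox{ on }M\setminus\{b\}\ .
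\end{equation}
$G$ is {\it tame} if every sequence in $\Gb$ has a subsequence which collapses or converges in $\Homeo(M)$.

This is Gehring and Martin's convergence property \cite{GM}, with $a$ and $b$ allowed to lie at infinity.
For a collapsing sequence,
\begin{equation}
R\cap(M\times M)\ \subseteq\ (\{a\}\times M)\cup(M\times\{b\})\ .
\label{cross}
\end{equation}
The right-hand side cannot contain three pairs with distinct first entries and distinct second entries.
So if $G$ is tame, then $\Gb$ acts properly on $\Conf_3(M)$.

{\bf Definition 4} A continuum $C\subset M$ is {\it homogeneous} if $\Conf_N(C)$ lies in a single $G$-orbit for every good $N$.

\subsection{Two sources of homogeneous continua}

{\bf Lemma 2} There is a homogeneous continuum in each of the following cases.

1) Some limit relation has uncountably many exploding points.

2) Some limit relation has an exploding point $a$, and contains the graph of a bijection $\phi$ from a subset of $M\setminus\{a\}$ onto a dense subset $Q$ of $M$.

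{\it Proof.} 1) By uncountability, there are distinct exploding points $a_j$ and continua $C_j\subset R(a_j)$ which lie in one compact subset of $M$ and have diameters bounded away from $0$.
Pass to a subsequence along which the $C_j$ converge to a continuum $C$.

Let $N$ be good and $y,y'\in\Conf_N(C)$.
Choose tuples $y^{(j)}\to y$ and $y'^{(j)}\to y'$ whose $i$th entries lie in $C_{j+i}$.
For large $j$ these are collision-free, and (\ref{match}) gives
\[
y^{(j)}\ \sim\ (a_{j+1},\dots,a_{j+N})\ \sim\ y'^{(j)}\ .
\]
Hence $y\sim y'$.

2) Take a continuum $C\subset R(a)\cap M$, points $y,y'\in C$ and a good $N$.
For $s\in\Conf_{N-1}(Q\setminus\{y,y'\})$, (\ref{match}) gives
\[
(s,y)\ \sim\ (\phi^{-1}s,a)\ \sim\ (s,y')\ .
\]
By density and closedness, $(s,y)\sim(s,y')$ for all $s\in\Conf_{N-1}(M\setminus\{y,y'\})$.
The same holds with $y$ in any other slot.
Any two elements of $\Conf_N(C)$ are linked by changing one entry at a time, passing through a tuple disjoint from both. So they are equivalent. \qed

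\subsection{The alternative}

{\bf Proposition 1} Either $G$ is tame or $M$ contains a homogeneous continuum.

{\it Proof.} Suppose that neither case of Lemma 2 occurs.
Let $R$ be the limit relation of a sequence $g_n$.
The sets $A$ and $A'$ of exploding points of $R$ and $R^{-1}$ are countable.
Off these sets, $R$ and $R^{-1}$ define continuous maps
\[
\phi:M\setminus A\to M^+\ ,\qquad \psi:M\setminus A'\to M^+\ .
\]
Put $P:=\phi^{-1}(M\setminus A')$ and $Q:=\psi^{-1}(M\setminus A)$.
Then $\phi$ is a bijection from $P$ to $Q$ with inverse $\psi$.
Since $d\geq2$, the complement of a countable subset of $M$ is path-connected.

{\it Step 1: if $P$ is empty, then $g_n$ collapses.}
In this case $\phi$ has a connected domain and takes values in the countable set $A'\cup\{\infty\}$.
So $\phi$ is a constant $b$, and likewise $\psi$ is a constant $a$.
If $x\in A$, the uncountable set $R(x)$ contains some $y\in M\setminus A'$, so $x=\psi(y)=a$.
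Thus $A\subseteq\{a\}$ and similarly $A'\subseteq\{b\}$, which proves the claim.

From now on $P$ is nonempty. Let $\overline P$ be its closure in $M$.

{\it Step 2: a second limit relation.}
Fix $b\in A'\cup\{\infty\}$ and put $X_b:=\overline P\cap\phi^{-1}(b)$.
Suppose that $X_b$ is nonempty, and let $x_1,x_2,\dots$ be dense in it.
As $g_nx_j\to b$, we can choose $n(m)\geq m$ such that $h_m:=g_m^{-1}g_{n(m)}$ sends $x_1,\dots,x_m$ to within $1/m$ of $g_m^{-1}b$.
Pass to a subsequence such that $h_m$ has a limit relation $R'$ and $g_m^{-1}b\to c$. If $b=\infty$, then $c=\infty$.

For $p\in P$, we have $g_{n(m)}p\to\phi(p)$, and $\phi(p)$ is non-exploding for $R^{-1}$. So $h_mp\to p$.
Since $R'$ is closed,
\begin{equation}
R'\ \supseteq\ \{(x,x):x\in\overline P\}\ \cup\ (X_b\times\{c\})\ .
\label{second}
\end{equation}
Every point of $X_b\setminus\{c\}$ is therefore exploding for $R'$.
Since case 1) of Lemma 2 does not occur, $X_b$ is countable.

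{\it Step 3: $P$ and $Q$ are dense.}
By Step 2, the set $E:=A\cup(\overline P\setminus P)$ is countable.
Moreover $P=\overline P\setminus E$ is closed in $M\setminus E$.
Suppose that a path $\gamma:[0,1]\to M\setminus E$ starts in $P$ and ends outside it, and let $t_0$ be its last time in $P$.
On $(t_0,1]$, the map $\phi\circ\gamma$ takes values in $A'\cup\{\infty\}$, so it is constant.
By continuity $\phi(\gamma(t_0))\in A'\cup\{\infty\}$, contradicting $\gamma(t_0)\in P$.
Hence $P=M\setminus E$ is dense.
The same argument for $g_n^{-1}$ shows that $Q$ is dense.

{\it Step 4: $g_n$ converges.}
Case 2) of Lemma 2 does not occur for $R$ or $R^{-1}$, so $A$ and $A'$ are empty.
If $P\neq M$, then $X_\infty=M\setminus P$ is nonempty.
By (\ref{second}), $R'$ then has an exploding point and contains the diagonal of $M$, which is case 2) again.
So $P=M$, and likewise $Q=M$.
Thus $\phi$ is a homeomorphism and $g_n\to\phi$. \qed

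{\bf Remark 2} Suppose that no limit relation has any exploding point.
Then Step 2 shows that the open set $P$ is also closed, and likewise for $Q$.
So every sequence has a subsequence which converges or collapses with $a=b=\infty$, and $\Gb$ acts properly on $M$.
This argument also works for $d=1$. It is a version of that of van Dantzig and van der Waerden \cite{DW} for isometry groups.

\section{Homogeneous continua give indiscernible points}

\subsection{Counting dimensions without a Lie algebra}

We use the following theorem, due to Repov\v{s}, Skopenkov and \v{S}\v{c}epin in class $C^1$ and to Wilkinson in higher regularity \cite{RSS,Wilkinson}.

{\bf Homogeneity Theorem} A locally compact subset of a smooth manifold which is an orbit of a group of diffeomorphisms is an embedded smooth submanifold.

For finite $F$ and $x\notin F$, let $e(x|F)$ be the topological dimension of $G_Fx$.
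This is at most $d$, and does not increase when $F$ is enlarged.

{\bf Lemma 3} If $N$ is good and $p\in\Conf_N(M)$, then $Gp$ is a submanifold, and
\begin{equation}
\dim Gp=\sum_{j=1}^N e(p_j|p_1,\dots,p_{j-1})\ .
\label{chain}
\end{equation}
In particular, this sum does not depend on the order of the points.

{\it Proof.} Let $O_j$ be the set of $q\in Gp$ with $q_i=p_i$ for all $i\leq j$.
It is closed in $\Conf_N(M)$ and is an orbit of $G_{\{p_1,\dots,p_j\}}$, so it is a submanifold.
The map $O_{j-1}\to M$, $q\mapsto q_j$, has constant rank $r_j$ by equivariance.
Its fibre over $p_j$ is $O_j$, so $r_j=\dim O_{j-1}-\dim O_j$.
Its image is a countable union of compact $r_j$-discs, so $r_j=e(p_j|p_1,\dots,p_{j-1})$ by the countable sum theorem of dimension theory.
Summing over $j$ gives (\ref{chain}). \qed

\subsection{Further particles cannot break the homogeneity}

{\bf Proposition 2} If infinitely many $N$ are good and $M$ contains a homogeneous continuum $C$, then $G$ is not Leibnizian.

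{\it Proof.} Tuples in $C$ can be extended to good length, so $\Conf_k(C)$ lies in one orbit for every $k$.
For finite $F\subset C$, the set $C\setminus F$ thus lies in one $G_F$-orbit, whose dimension is at least $1$.

Let $e\geq1$ be the least of these dimensions, attained at $F_0\subset C$.
By enlarging $F_0$ within $C$, we may assume that $|F_0|+1$ is good.
The $G_{F_0}$-orbit $L$ containing $C\setminus F_0$ is then a closed $e$-dimensional submanifold of $M\setminus F_0$.
Choose a continuum $C_0\subset C\setminus F_0$, and let $L_0$ be the component of $L$ containing it.

Let $S\subset M\setminus F_0$ be finite, with $|F_0|+|S|+1$ good and $L_0\setminus S$ connected.
Connectedness is automatic if $e\geq2$.
If $e=1$, it holds whenever $S$ misses the nowhere dense set $L$.
So it holds for a dense set of $S$ of each size.

Take $k>d|S|$ such that $|F_0|+|S|+k$ is good, and distinct points $z_1,\dots,z_k\in C_0\setminus S$.
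We evaluate (\ref{chain}) in the two orders $(F_0,z,S)$ and $(F_0,S,z)$, and cancel the terms belonging to $F_0$.
In the first order, each $z_j$ contributes $e$, by minimality.
In the second, $S$ contributes at most $d|S|$. Hence
\begin{equation}
ke\ \leq\ d|S|+\sum_{j=1}^k e(z_j|F_0\cup S)\ .
\end{equation}
Each term in the last sum is at most $e$. Since $k>d|S|$, at least one of them equals $e$.

For this $j$, the orbit $G_{F_0\cup S}\,z_j$ is an $e$-dimensional submanifold of $L$, so it is open in $L$.
It is also closed in $L\setminus S$. It therefore contains $L_0\setminus S$.

Now fix $y,y'\in C_0$. We have shown that $(F_0,S,y)\sim(F_0,S,y')$ for a dense set of $S$ of each of the chosen sizes.
By closedness, this holds for all $S\subset M\setminus(F_0\cup\{y,y'\})$ of these sizes.
Every finite set missing $y$ and $y'$ is contained in such an $F_0\cup S$.
So $y\approx y'$ for all $y,y'\in C_0$. \qed

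\section{Recovering the Lie group}

We use three classical results.

1) A compact group acting faithfully and transitively on a manifold is Lie \cite{MZ}.

2) Newman's Theorem: a compact Lie group acting on a connected manifold, and fixing a nonempty open set pointwise, acts trivially \cite{Bredon}.

3) A locally compact group acting continuously and faithfully by diffeomorphisms on a connected manifold is Lie, and the action is smooth \cite{MZ}.

The next lemma goes back to Montgomery and Zippin \cite{MZ}. We include a proof, which follows Montgomery's Baire category argument \cite{Montgomery}.
It also follows from the recently announced Hilbert--Smith theorem \cite{HS}, which we do not need.

{\bf Lemma 4} A compact group $K$ of homeomorphisms of $M$, each of whose orbits is a manifold, is a Lie group.

{\it Proof.} Below, `fixes' means `fixes pointwise'.
Choose closed normal subgroups $K_1\supseteq K_2\supseteq\cdots$ with trivial intersection and Lie quotients.
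By 1), and since Lie groups have no small subgroups, each orbit is fixed by some $K_n$.
Let $\Omega$ be the set of points which have a neighbourhood fixed by some $K_n$.
It is open and invariant, and is dense by Baire's Theorem.

Each component $\Omega_0$ of $\Omega$ is fixed by a single $K_n$.
Indeed, let $K_n$ fix a small ball in $\Omega_0$, and let $V$ be a connected open set containing this ball and relatively compact in $\Omega_0$.
Some $K_m$ with $m\geq n$ fixes $V$.
So $K_n$ acts on the connected manifold $K_nV$ through the Lie group $K_n/K_m$, and this action is trivial by 2).
Such sets $V$ exhaust $\Omega_0$.

Suppose that $Z:=M\setminus\Omega$ is nonempty.
By Baire's Theorem, some $z\in Z$ has an open neighbourhood $W$ such that $Z\cap W$ is fixed by some $K_n$.
We may take $W$ to be connected and $K_n$-invariant.
Let $\Omega_0$ be a component of $\Omega$ meeting $W$, and put $\Omega_1:=W\cap K_n\Omega_0$.
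Some $K_m$ with $m\geq n$ fixes $\Omega_1$. As $z\notin\Omega$, it follows that $\Omega_1$ is not dense in $W$.

The frontier of $\Omega_1$ in $W$ lies in $Z$.
So the action of $K_n/K_m$ on $\Omega_1$ extends continuously to $W$ by the identity, and is trivial by 2).
Thus $K_n$ fixes $\Omega\cap W$, and hence $W$, contradicting $z\notin\Omega$.
Therefore $\Omega=M$, and some $K_n$ is trivial. \qed

{\bf Lemma 5} Let $\Gb$ act properly on $\Conf_3(M)$.
Suppose that infinitely many $N$ are good, or that $G$ is Lie and some $N\geq\max(\dim G+1,4)$ is good.
Then $G=\Gb$, and this is a Lie group.

{\it Proof.} By properness, $\Gb$ is locally compact, and $\Gb_F$ is compact whenever $|F|\geq3$.
It suffices to find a set $F'$ of good size with $\Gb_{F'}$ trivial.
For each element of $\Gb$ agrees on $F'$ with an element of $G$, and so equals it. Then 3) applies.

Under the first hypothesis, take $F$ with $|F|\geq3$ and $|F|+1$ good.
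The orbits of $\Gb_F$ are those of $G_F$, so they are manifolds by the Homogeneity Theorem.
By Lemma 4, $\Gb_F$ is a compact Lie group.
Descending chains of its closed subgroups terminate, so $\Gb_{F'}$ is trivial for some finite $F'\supseteq F$. Enlarge $F'$ to a good size.

Under the second hypothesis, use (\ref{countable}) to choose $F$ with $|F|=N-1$ and $G_F$ countable.
The orbits of $\Gb_F$ are then countable orbits of a compact group, hence finite.
By Lemma 4, $\Gb_F$ is a compact Lie group with finite orbits, so it is finite.
By 2), it has trivial stabilizer at some $x\notin F$. Take $F'=F\cup\{x\}$.
The given Lie topology on $G$ agrees with that of $\Gb$, by the open mapping theorem. \qed

{\it Proof of Theorem 1.} If $G$ is Leibnizian, it is tame by Propositions 1 and 2, and Lemma 5 gives i).
By Remark 1, i) excludes ii).
A proper action on $\Conf_3(M)$ is proper on $\Conf_N(M)$ for all $N\geq3$, which gives the converse. \qed

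\section{The three types}

\subsection{Each type passes}

Type I groups act properly on $M$ \cite{DW}, and so on every $M^N$.

Type II groups are transitive.
In the coordinates $(x,x^{-1}y)$, we have $\Conf_2(U)=U\times(U\setminus\{1\})$, and $G$ acts on the second factor through $H$.
The group $\langle\delta\rangle$ acts properly on $U\setminus\{1\}$ and is cocompact in $H$.
So $G$ acts properly on $\Conf_2(U)$.

Type III groups are $2$-transitive and act properly on triples \cite{CD}.

In each case, all $N$ are good.

\subsection{No other type passes}

The following proposition, together with the proof of Theorem 1, completes the proof of Theorem 2.

{\bf Proposition 3} Let $G$ be a tame Lie group, closed in $\Homeo(M)$, whose orbits in $M$ are closed. Then $G$ is of Type I, II or III.

{\it Proof.} If $G$ acts properly on $M$, it preserves a Riemannian metric \cite{Palais}, and so is of Type I.

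Otherwise, (\ref{cross}) shows that there is a collapsing sequence with $a\in M$ or $b\in M$.
By passing to inverses, we may assume $b\in M$.
Orbits are closed, so $Gb$ contains $M\setminus\{a\}$, and hence all of $M$.
Thus $G$ is transitive and noncompact.

{\it Compact $M$.} We use the theorem of Carette and Dreesen \cite{CD}, which builds on \cite{CCMT}.
It concerns a noncompact, $\sigma$-compact, locally compact group acting continuously, faithfully, transitively and properly on triples on an infinite compact space.
It states that the action is topologically conjugate either to one of Type III or to an action on the boundary of a tree.
The latter is excluded because $M$ is connected.
An equivariant homeomorphism between homogeneous spaces of a Lie group is a diffeomorphism. So $G$ is of Type III.

{\it Noncompact $M$.} We proceed in four steps.
The strategy parallels the treatment of compacting automorphisms in \cite{CCMT}.

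{\it Step 1: every collapsing sequence has $a=\infty$ or $b=\infty$.}
Suppose that $a,b\in M$, and take small closed coordinate balls $D_a$ and $D_b$ about them.
For large $n$, the connected set $M\setminus D_b$ meets $g_nD_a$ and misses its frontier.
So $M=D_b\cup g_nD_a$ is compact, a contradiction.

Call a sequence {\it contracting} if it converges to a point of $M$ locally uniformly on all of $M$.
By Step 1, there is a sequence $g_n$ contracting to some $o\in M$.
Put $H:=G_{\{o\}}$.

{\it Step 2: $H$ has a cocompact cyclic subgroup.}
The orbit map at $o$ is open.
So, after multiplying $g_n$ by elements tending to $1$, we may assume $g_n\in H$.
Hence some $\delta\in H$ maps a closed coordinate ball $D$ about $o$ into its interior.

By Step 1 and (\ref{cross}), a collapsing sequence in $H$ either contracts to $o$ or has inverses which do.
In particular, $H$ acts properly on $M\setminus\{o\}$.

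Since $\delta^nD\subseteq\delta D$ for $n\geq1$, the positive powers of $\delta$ stay away from $1$. So $\langle\delta\rangle$ is discrete, and no subsequence of $\delta^n$ converges.
Since $\delta^{-n}D\supseteq D$, no subsequence of $\delta^{-n}$ contracts.
Therefore $\delta^n$ contracts to $o$.

It follows that every $\langle\delta\rangle$-orbit in $M\setminus\{o\}$ meets the compact set $D\setminus\mathrm{int}\,\delta D$.
By properness, $\langle\delta\rangle$ is cocompact in $H$.

{\it Step 3: a transitive normal subgroup acting properly.}
Having a lattice, $H$ is unimodular.
So $M=G/H$ carries a nonzero Radon measure $\mu$ satisfying $\mu(gE)=\chi(g)\mu(E)$ for a continuous homomorphism $\chi:G\to\mathbb{R}_{>0}$ \cite{Bourbaki}.
The kernel $G^1$ of $\chi$ preserves $\mu$, so it contains no contracting sequence.
By tameness and Step 1, $G^1$ acts properly on $M$.
Its orbits are thus closed, and $K:=G^1\cap H$ is compact.

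As $G/G^1$ is abelian and $\delta o=o$, we have $\delta go\in G^1go$ for all $g\in G$.
So $\delta$ preserves each $G^1$-orbit.
Since $\delta^n$ contracts to $o$, each such orbit contains $o$. Hence $M=G^1/K$.

{\it Step 4: the translations.}
Let $\tau$ be conjugation by $\delta$ on $G^1$, and put $U:=\{u\in G^1:\tau^n(u)\to1\}$.
This is the connected nilpotent Lie subgroup tangent to the contracting subspace of $\mathrm{Ad}\,\delta$.
Hazod and Siebert \cite{HaSi} proved that, for an automorphism $\tau$ of a Lie group and a $\tau$-invariant compact subgroup $K$,
\begin{equation}
\{g:\tau^n(g)K\to K\}=UK\ .
\end{equation}
In our case, $\tau^n(g)o=\delta^ngo\to o$ for every $g\in G^1$. So $G^1=UK$, and $U$ is transitive.

Let $k\in U\cap K$. Its derivative at $o$ has conjugates tending to the identity, so all of its eigenvalues are $1$.
The compact group $K$ acts faithfully on $T_oM$, so $k=1$.
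Thus $u\mapsto uo$ is a diffeomorphism from $U$ to $M$.
Being the increasing union of the balls $\delta^{-n}D$, this manifold is simply connected.

For $h\in H$, we have $h^{-1}\delta h\in K\delta$, and so $(h^{-1}\delta h)^n\in K\delta^n$.
As $K$ is compact, it follows that $hUh^{-1}=U$.
Hence $G=U\rtimes H$, where $H$ acts on $M=U$ by automorphisms. This is Type II. \qed

\section{Comparative Background Independence}

\subsection{Retaining collisions removes types}

{\it Proof of Theorem 3.} a) Suppose that all $\RR_N$ are Hausdorff.
An exploding point $a$ would give distinct $b,b'\in R(a)\cap M$, and then $(a,a)\sim(b,b')$ by closedness. This is impossible.
By Remark 2, $\Gb$ acts properly on $M$.
By Lemma 5, $G=\Gb$ is Lie, so it is of Type I \cite{Palais}.
None of these steps uses $d\geq2$. The converse is in Sec 6.1.

b) Suppose that all $\KK_N$ are Hausdorff, so that all $N$ are good.
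Let $x\approx y$ with $x\neq y$.
Choose a third point $w$, and a sequence $x_n\to x$ avoiding $x$, $y$ and $w$.
Then $(w,x_n,x)\sim(w,x_n,y)$, and in the limit $(w,x,x)\sim(w,x,y)$. This is impossible.
So $G$ is Leibnizian, and Theorem 2 applies.

In Type III, take an element with repelling fixed point $a$ and attracting fixed point $b$.
Its powers send a collision-free triple $(a,x,y)$ towards $(a,b,b)$, so $\KK_3$ is not Hausdorff.

In Type II, every collapsing sequence has $a=\infty$ or $b=\infty$, by Step 1 of Proposition 3.
By (\ref{cross}), its limit relation can only relate two tuples if one of them is a maximal collision.
So $G$ acts properly off the maximal collisions. Type I is again covered by Sec 6.1. \qed

\subsection{Finitely many particles suffice for Lie groups}

{\it Proof of Theorem 4.} a) Suppose that there is a homogeneous continuum $C$, and take distinct $z_1,\dots,z_N\in C$.
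The stabilizer of $z_1,\dots,z_{j-1}$ has an uncountable orbit through $z_j$, so fixing $z_j$ lowers its dimension.
This gives $N\leq\dim G$, contrary to hypothesis.
So $G$ is tame by Proposition 1, and Lemma 5 applies.

b) By Propositions 1 and 3, it suffices to exclude a homogeneous continuum $C$.
For $0\leq j\leq 3d$, put $e_j:=e(z_{j+1}|z_1,\dots,z_j)$ for distinct points $z_i\in C$.
This does not depend on the choice of points, and
\[
d\geq e_0\geq e_1\geq\dots\geq e_{3d}\geq1\ .
\]
So $e_j=e_{j+1}=e_{j+2}=e_{j+3}=:e$ for some $j$.

Let $H$ be the stabilizer of $z_1,\dots,z_j$.
Choose a continuum $C_0\subset C\setminus\{z_1,\dots,z_j\}$, and let $L_0$ be the component containing $C_0$ of the $H$-orbit through it.
The identity component $H^0$ acts transitively on the $e$-manifold $L_0$.
The $H$-orbit of a point of $\Conf_4(C_0)$ has dimension $4e$, and is closed in $\Conf_4(M\setminus\{z_1,\dots,z_j\})$ because $j+4$ is good.
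So $H^0$ has an open and closed orbit in $\Conf_4(L_0)$.

If $e\geq2$, then $\Conf_4(L_0)$ is connected, so $H^0$ is $4$-transitive on $L_0$.
By Tits' classification \cite{Kramer}, $2$-transitive Lie group actions on connected manifolds are affine, projective or of rank one, and none is $4$-transitive.
If $e=1$, we contradict Lie's theorem that a faithful transitive Lie group action on a connected $1$-manifold has dimension at most $3$. \qed

\subsection{Indiscernible points can be divided out}

{\it Proof of Theorem 5.} If $\pi$ exists, then $\sim$ is the preimage of a closed relation, so all $N$ are good.

Conversely, suppose that all $N$ are good.
The relation $\approx$ is then closed, invariant and symmetric.
It is also transitive.
For let $x\approx y\approx z$ be distinct, and let $F$ miss $x$ and $z$.
If $y\notin F$, we compose the two given elements of $G_F$.
If $y\in F$, we replace it in $F$ by points tending to $y$ and use closedness.
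Since $G$ is transitive and not Leibnizian, every class of $\approx$ is infinite.

The set $\Gamma:=\{(x,y):x\approx y,\ x\neq y\}$ is a single $G$-orbit, because the stabilizer of $x$ is transitive on the rest of the class of $x$.
So $\Gamma$ is a submanifold. Its two projections to $M$ are equivariant and surjective, hence submersions.

Given $(x,y)\in\Gamma$, take a small disc $T$ through $y$ which is transverse and of complementary dimension to the submanifold $\{y':(x,y')\in\Gamma\}$.
By the Inverse Function Theorem, near $(x,y)$ the set $\Gamma\cap(M\times T)$ is the graph of a submersion $p$ from a neighbourhood of $x$ to $T$.
On this neighbourhood, $x'\approx x''$ if and only if $p(x')=p(x'')$.
So the graph of $\approx$ is a closed submanifold of $M\times M$ whose projections are submersions.
By Godement's criterion \cite{Serre}, $B:=M/\!\approx$ is a manifold and $\pi:M\to B$ is a submersion.

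Let $x,y\in\Conf_N(M)$ have $\pi(x)=\pi(y)$.
As the classes are infinite, we can pass from $x$ to $y$ without collisions by moving one entry at a time within its class.
Each such move is realized by an element of $G$, so $x\sim y$.
It follows that $x\sim y$ if and only if $\pi(x)\sim\pi(y)$.

The map $\Conf_N(M)\to B^N$ is open and surjective, so
\begin{equation}
\FF_N\ \cong\ B^N/G\ .
\end{equation}
These spaces are Hausdorff for all $N$. If $B$ is not a point, Theorem 3a) applied to $B$ finishes the proof. \qed

\subsection{Consequences for particular theories}

Let $G$ be a Lie group, and put $N_0:=\max(\dim G+1,4)$.
By Theorem 4a), failure of properness on triples makes $\FF_N$, $\KK_N$ and $\RR_N$ non-Hausdorff for {\sl every} $N\geq N_0$.

1) {\bf Minkowskian theories fail.}
In null coordinates, a boost is $(u,v,w)\mapsto(e^tu,e^{-t}v,w)$. It sends
\begin{equation}
(e^{-t}u_i,v_i,0)\ \longmapsto\ (u_i,e^{-t}v_i,0)\ .
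\label{boost}
\end{equation}
Taking three distinct $u_i$, three distinct $v_i$ and $t\to\infty$ shows that the boosts do not act properly on triples.
So every Lie group containing them fails, however collisions are treated.
This covers the Lorentz, Poincar\'e and Weyl groups, and the conformal group of compactified Minkowski spacetime, as expected in \cite{III}.

2) {\bf Volume-preserving theories pass only if they are Riemannian.}
A collapsing sequence with $a\in M$ or $b\in M$ cannot preserve a volume density.
So a volume-preserving Lie group with a good $N\geq N_0$ is of Type I.
This applies to the isometry group of every connected pseudo-Riemannian manifold.

3) {\bf The conformal theory depends on the collisions.}
The M\"obius group of $\mathbb{S}^d$ is of Type III.
Its exclusion, expected in \cite{III}, holds for $\RR_N$ and $\KK_N$ but not for $\FF_N$.

4) {\bf Affine, equi-affine and projective theories fail even without collisions.}
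In each of these, a collinear triple has a noncompact stabilizer.

{\bf Remark 3} Two particles do not suffice in Theorem 4b).
For the full Poincar\'e group, $\FF_1$ is a point and $\FF_2\cong\mathbb{R}$ is parametrized by the squared interval.
If $3$ were good, (\ref{match}) and (\ref{boost}) would make all triples on a null line equivalent.
This is false, because affine maps preserve ratios along lines.

{\bf Remark 4} Theorem 1 needs $d\geq2$.
The double cover of $PSL(2,\mathbb{R})$ acts on the double cover of $\mathbb{RP}^1$.
Its divergent sequences have subsequences with at most two attracting and two repelling points, so it acts properly on $5$-tuples.
It does not act properly on triples, as a noncompact one-parameter subgroup fixes four points.

\section{Conclusion}

\subsection{What the Selection Principle selects}

For Leibnizian groups, which include all Lie groups, requiring HP at every particle number selects the following.

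\begin{center}
\begin{tabular}{l|ccc}
Collisions excised & Type I (isometric) & Type II (similarity) & Type III (rank one)\\ \hline
None & passes & fails & fails\\
Maximal only & passes & passes & fails\\
All & passes & passes & passes
\end{tabular}
\end{center}

No other Leibnizian theory passes in any row, and in the first two rows the Leibnizian hypothesis is automatic.

For $d=3$, the non-isometric survivors are few.
They are the similarity groups of $\mathbb{R}^3$ and of the Heisenberg group, with possibly anisotropic or discrete scalings,
and the M\"obius and CR groups of $\mathbb{S}^3$.
Transitive non-Leibnizian groups, such as $\Diff(M)$, supply no new reduced spaces, by Theorem 5.

\subsection{What remains open}

1) We have not classified the groups which are both intransitive and non-Leibnizian. None of these is a Lie group.

2) The least number which can replace $3d+1$ in Theorem 4b) is at least $3$, by Remark 3. We have not determined it.

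3) Our results concern point-particle models. They do not address the field-theoretic superspaces also considered in \cite{III}.

\end{document}
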